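# A short proof of the strong comparison theorem for functor cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong comparison theorem of Franjou, Friedlander, Scorichenko and Suslin identifies the generic Ext-groups of strict polynomial functors of degree $d\le q$ with the Ext-groups of the underlying functors over $\mathbb F_q$. We prove it directly over the given field, from three elementary lemmas. The proof uses no spectral sequence, no stability estimate and no previously computed Ext-group.

## 1. Introduction

Let $k=\mathbb F_q$ with $q=p^N$. Let $\mathcal F$ be the category of all functors from finite-dimensional $k$-vector spaces to $k$-vector spaces. Let $\mathcal P=\bigoplus_d\mathcal P_d$ be the category of strict polynomial functors [FS], where $\mathcal P_d$ consists of those homogeneous of degree $d$. Write $I$ for the identity functor and $P^{(r)}=P\circ I^{(r)}$ for the Frobenius twist.

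**Theorem A** (strong comparison theorem, [FFSS, Theorem 3.10]). *If $P,Q\in\mathcal P_d$ and $q\ge d$, then the canonical map*
$$\varinjlim_r\operatorname{Ext}^*_{\mathcal P}(P^{(r)},Q^{(r)})\longrightarrow\operatorname{Ext}^*_{\mathcal F}(P,Q)$$
*is an isomorphism in all degrees.*

### Previous work

Weak forms, in which $q$ must grow with the cohomological degree, are due to the authors of [FFSS], to Betley [B] and to Kuhn [K3]. The proof of Theorem A in [FFSS, §§1–3] has two stages.

1. A weak form is deduced from Kuhn's vanishing theorem [K2], Franjou's stability estimates [F], a Künneth formula for exponential functors, and hypercohomology spectral sequences.
2. The behaviour of both sides under field extension is analysed, in order to descend from large fields to $\mathbb F_q$.

I know of no other proof at full strength. Djament and Touzé [DT1, DT2] generalize the theorem considerably, but take it as an input, as the introduction of [DT1] states. Janowicz [J] treats a weak form for functors on spaces of bounded dimension.

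### What is new

We give a proof of Theorem A that needs neither stage. One explicit formula shows that the colimit of injective resolutions of the twists of $Q$ computes Ext in $\mathcal F$. The comparison map is then an isomorphism *of cochain complexes*. Indeed, the terms of both complexes are exact functors of $P$, so it suffices to check this when $P$ is a tensor power. In that case it reduces to the following fact: if $d\le q$, then
$$q^{a_1}+\dots+q^{a_d}=dq^m\quad\Longrightarrow\quad a_1=\dots=a_d=m.\tag{1}$$
This is clear for $d\le1$. For $d\ge2$, each term is less than $dq^m\le q^{m+1}$, hence at most $q^m$, hence equal to $q^m$. This is our only use of the hypothesis $q\ge d$.

The whole proof is in §§2–3. Section 4 shows that the same argument gives a formula for every $q$. An independent appendix reproves the principal computation of [FFSS], its Theorem 4.5, by streamlining a method of Touzé. Suslin's appendix to [FFSS], on the groups $\mathrm{GL}_n(k)$, is not treated.

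Some ingredients have precedents, although all are proved here. Lemma 1 and its method are due to Schwartz (see [FLS, §10]). The vanishing statement in Lemma 2 is a form of Kuhn's theorem [K2]. The formula proving it is inspired by Kuhn's embedding theorem [K1] and by the splittings of unstable modules of Carlsson [C] and Campbell–Selick [CS]. Testing exact functors on tensor powers is a known device; see for example [T2].

### Background

Put $P^{[m]}=P^{(mN)}$, and define
$$S^e_n(W)=S^e(W^{\oplus n}),\qquad T^d(W)=W^{\otimes d}.$$
We use only the following basic facts from [FS, §§1–2].

* **(F1)** The forgetful functor $\mathcal P\to\mathcal F$ is exact and faithful.
* **(F2)** For $P\in\mathcal P_e$, the Yoneda lemma gives $\operatorname{Hom}_{\mathcal P}(P,S^e_n)\cong P(k^n)^*$. The $S^e_n$ are injective, and every object of $\mathcal P_e$ embeds in a finite sum of them.
* **(F3)** Twisting is exact, and $P^{[m]}$ has the same underlying functor as $P$. The map $f\mapsto f^{q^m}$ underlies a monomorphism $(S^e_n)^{[m]}\to S^{eq^m}_n$ in $\mathcal P$.

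By cofinality, the colimit in Theorem A may be taken over the twists $[m]$. The canonical map is then the one induced by the forgetful functor.

## 2. Three lemmas

**Lemma 1.** *For $P\in\mathcal P_d$, the functors $\operatorname{Ext}^i_{\mathcal F}(P,-)$ commute with filtered colimits.*

*Proof.* Let $\Pi_V=k[\operatorname{Hom}(V,-)]$. Call a finite sum of such functors *free*, and a quotient of a free functor *finitely generated*. Since $\operatorname{Hom}_{\mathcal F}(\Pi_V,F)=F(V)$, it suffices to resolve $P$ by free functors.

Define an exact functor $\Delta$ on $\mathcal F$ by the natural splitting $F(W\oplus k)=F(W)\oplus\Delta F(W)$. It preserves free functors, because $\Pi_V(W\oplus k)=\Pi_V(W)\otimes k[V^*]$ and $V^*$ is finite. It lowers the degree of a strict polynomial functor, so $\Delta^{d+1}P=0$.

Suppose that $F$ has finite-dimensional values and that $\Delta F$ is finitely generated, say by its value on $k^n$. Let $G$ be the quotient of $F$ by the subfunctor generated by $F(k^{n+1})$. Then $G(0)=0$, and $\Delta G$ is a quotient of $\Delta F$ vanishing on $k^n$. Hence $\Delta G=0$, and so $G=0$. Thus $F$ is finitely generated.

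Now suppose that $F$ has finite-dimensional values and that $\Delta^{d+1}F$ is a summand of a free functor. Applying the previous paragraph $d+1$ times gives an exact sequence
$$0\to F_1\to\Pi\to F\to0$$
with $\Pi$ free. This sequence splits after applying $\Delta^{d+1}$, so $F_1$ satisfies the same hypotheses as $F$. Start with $F=P$ and iterate. ∎

In $\mathcal F$, form the colimit along the $q$-th power maps
$$A^e_n=\varinjlim\,\bigl(S^e_n\to S^{eq}_n\to S^{eq^2}_n\to\cdots\bigr).$$
Thus $A^e_n(W)$ is the degree $e$ part of the perfection of the symmetric algebra $S(W^{\oplus n})$. Its elements are polynomials with exponents in $\mathbb N[1/q]$.

**Lemma 2.** *The inclusion $S^e_n\to A^e_n$ factors through an injective object of $\mathcal F$. Consequently, for $P\in\mathcal P_d$ and $i>0$, every class in $\operatorname{Ext}^i_{\mathcal F}(P,S^e_n)$ maps to zero in $\operatorname{Ext}^i_{\mathcal F}(P,S^{eq^b}_n)$ for some $b$.*

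*Proof.* Fix a power $\ell$ of $q$ with $\ell>\max(e,1)$. Write $L=W^{\oplus n}$, and set
$$R(W)=S(L)/(x^\ell-x:\ x\in L).$$
Let $K=\mathbb F_\ell$. Evaluation identifies $K\otimes_kR(W)$ with the space of all functions from $\operatorname{Hom}_k(L,K)=\operatorname{Hom}_k(W,K^n)$ to $K$. By the Yoneda lemma,
$$\operatorname{Hom}_{\mathcal F}(F,K\otimes_kR)=\operatorname{Hom}_k(F(K^n),K),$$
which is exact in $F$. So $K\otimes_kR$ is injective in $\mathcal F$, and so is its summand $R$.

Define $\tau:S(L)\to A^e_n(W)$ on products of elements $x_i\in L$ by
$$\tau(x_1\cdots x_s)=\sum_{\substack{(a_1,\dots,a_s)\in\mathbb Z^s\\ \ell^{a_1}+\dots+\ell^{a_s}=e}}x_1^{\ell^{a_1}}\cdots x_s^{\ell^{a_s}}.\tag{2}$$
The sum is finite. Indeed, if $s$ powers of $\ell$ have sum $c>0$, the largest lies in $[c/s,c]$, which leaves finitely many choices for it; now induct on $s$. The right side of (2) is symmetric and $k$-multilinear in the $x_i$. Hence $\tau$ is a well-defined linear map, natural in $W$.

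*The map $\tau$ factors through $R$.* Let $x\in L$ and let $y$ be a product of elements of $L$. Expand $\tau(x^\ell y)$ by (2), with indices $a_1,\dots,a_\ell$ attached to the $\ell$ copies of $x$. Permuting these indices cyclically does not change a term. Every nontrivial orbit has size divisible by $p$, so only the terms with $a_1=\dots=a_\ell=a$ remain. In such a term the copies of $x$ contribute $x^{\ell^{a+1}}$ to the product and $\ell^{a+1}$ to the degree. Since $a+1$ ranges over all of $\mathbb Z$, we obtain $\tau(x^\ell y)=\tau(xy)$.

*On $S^e(L)$, the map $\tau$ is the inclusion.* Take $s=e$ in (2). Since $\ell>e$, every $a_i$ is at most $0$. The $e$ numbers $\ell^{a_i}\le1$ have sum $e$, so every $a_i$ is $0$.

This gives the factorization $S^e_n\to R\to A^e_n$. Therefore $\operatorname{Ext}^i_{\mathcal F}(P,S^e_n)\to\operatorname{Ext}^i_{\mathcal F}(P,A^e_n)$ is zero for $i>0$, and Lemma 1 gives the last assertion. ∎

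Let $\iota_1,\dots,\iota_n:W\to W^{\oplus n}$ be the inclusions.

**Lemma 3.** *The space $\operatorname{Hom}_{\mathcal F}(T^d,S^e_n)$ has a basis consisting of the maps*
$$w_1\otimes\dots\otimes w_d\longmapsto\prod_{i=1}^d\iota_{j_i}(w_i)^{q^{a_i}},\tag{3}$$
*where $1\le j_i\le n$, $a_i\ge0$ and $\sum_iq^{a_i}=e$.*

*Proof.* Let $v_1,v_2,\dots$ be standard basis vectors, and put $x_{ij}=\iota_j(v_i)$. By naturality, a transformation $f$ is determined by the polynomial
$$\varphi=f(v_1\otimes\dots\otimes v_d)\in k[x_{ij}],$$
through the substitution $x_{ij}\mapsto\iota_j(w_i)$.

Replace $v_i$ by $v_i+v_{d+1}$. Additivity of $f$ shows that $\varphi$ is an additive polynomial in the group of variables $x_{i1},\dots,x_{in}$. So each monomial of $\varphi$ contains exactly one variable from this group, with exponent a power $p^b$.

Next replace $v_i$ by $cv_i$. This gives $c^{p^b}=c$ for all $c\in k$, so $p^b$ is a power of $q$. Hence $f$ is a linear combination of the maps (3). These maps are natural and correspond to distinct monomials, so they form a basis. ∎

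## 3. Proof of Theorem A

### Step 1: a resolution that computes Ext in $\mathcal F$

In this step $P\in\mathcal P_d$ and $Q\in\mathcal P_e$ have arbitrary degrees.

For each $m$, choose an injective resolution $Q^{[m]}\to J_m^\bullet$ in $\mathcal P$ whose terms are finite sums of functors $S^{eq^m}_n$. The complex $(J_m^\bullet)^{[1]}$ is a resolution of $Q^{[m+1]}$, so the identity of $Q^{[m+1]}$ extends to a chain map
$$(J_m^\bullet)^{[1]}\to J_{m+1}^\bullet.$$
In $\mathcal F$ these maps form a direct system of resolutions of $Q$. Its colimit $J^\bullet$ is again a resolution of $Q$.

We claim that
$$\operatorname{Ext}^i_{\mathcal F}(P,J^t)=0\qquad(i>0,\ t\ge0).\tag{4}$$
Let $E=S^{eq^m}_n$ be one of the summands of $J^t_m$. By Lemma 1, it suffices to show that each class in $\operatorname{Ext}^i_{\mathcal F}(P,E)$ is killed by some transition map $E\to J^t_{m+b}$.

This transition map underlies a morphism $E^{[b]}\to J^t_{m+b}$ of $\mathcal P$. The target is injective, so the morphism factors through the monomorphism $E^{[b]}\to S^{eq^{m+b}}_n$ of (F3). By Lemma 2, the latter kills the class for large $b$. This proves (4).

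Thus $J^\bullet$ is an acyclic resolution, and
$$\operatorname{Ext}^*_{\mathcal F}(P,Q)=H^*\operatorname{Hom}_{\mathcal F}(P,J^\bullet).\tag{5}$$

### Step 2: comparison of the complexes

Now let $e=d\le q$. Under (5), the map of Theorem A is induced by the forgetful map of complexes
$$\theta_P:\ \varinjlim_m\operatorname{Hom}_{\mathcal P}(P^{[m]},J_m^\bullet)\longrightarrow\varinjlim_m\operatorname{Hom}_{\mathcal F}(P,J_m^\bullet)=\operatorname{Hom}_{\mathcal F}(P,J^\bullet).$$
We show that $\theta_P$ is bijective.

First let $P=T^d$. By Lemma 3 and (1), the space $\operatorname{Hom}_{\mathcal F}(T^d,S^{dq^m}_n)$ is spanned by the maps (3) with all $a_i=m$. Each of these is a product of Frobenius maps $I^{[m]}\to S^{q^m}_n$, so it comes from a morphism $(T^d)^{[m]}\to S^{dq^m}_n$ of $\mathcal P$. Hence $\theta_{T^d}$ is surjective. It is injective by (F1).

Both sides of $\theta_P$ are exact functors of $P\in\mathcal P_d$. For the left side this follows from the injectivity of the $J^t_m$, and for the right side from (4). So the class of $P$ for which $\theta_P$ is bijective is closed under finite sums, kernels and cokernels.

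The functor $W\mapsto(W^{\oplus n})^{\otimes d}$ is a finite sum of copies of $T^d$, and $S^d_n$ is its functor of $\Sigma_d$-coinvariants. So $S^d_n$ is the cokernel of a map between finite sums of copies of $T^d$, and lies in the class. By (F2), every $P\in\mathcal P_d$ is the kernel of a map between finite sums of functors $S^d_n$. Hence $\theta_P$ is bijective for every $P$. Taking cohomology proves Theorem A. ∎

## 4. Arbitrary $q$

When (1) fails, we can keep all the maps (3). Fix $Q\in\mathcal P_e$ and put
$$\Phi_m=I\oplus I^{[1]}\oplus\dots\oplus I^{[m+e]}.$$
Twisting, followed by pullback along the projection $\Phi_{m+1}\to\Phi_m^{[1]}$, makes the groups $\operatorname{Ext}^*_{\mathcal P}(P\circ\Phi_m,Q^{[m]})$ a direct system. The diagonal maps $I\to\Phi_m$ in $\mathcal F$ are compatible with these projections.

**Theorem B.** *For all $q$, all $P\in\mathcal P_d$ and all $Q\in\mathcal P_e$, forgetting and pulling back along the diagonal gives an isomorphism*
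$$\varinjlim_m\operatorname{Ext}^*_{\mathcal P}(P\circ\Phi_m,Q^{[m]})\cong\operatorname{Ext}^*_{\mathcal F}(P,Q).$$

Formulas for small fields appear in [FFSS, Theorem 6.1] and in [DT1, DT2], where they are deduced from Theorem A.

*Proof.* Repeat Step 2 with the exact functor $P\mapsto P\circ\Phi_m$ in place of $P\mapsto P^{[m]}$. Only the case $P=T^d$ needs checking.

The component of degree $eq^m$ of $T^d\circ\Phi_m$ is the sum of the functors $I^{[a_1]}\otimes\dots\otimes I^{[a_d]}$ over all tuples with $\sum q^{a_i}=eq^m$. The bound $a_i\le m+e$ is automatic. By (F2), the morphisms from one such summand to $S^{eq^m}_n$ form a space of dimension $n^d$. The $n^d$ maps (3) with these exponents are therefore a basis of it. Lemma 3 now shows that
$$\operatorname{Hom}_{\mathcal P}(T^d\circ\Phi_m,S^{eq^m}_n)\to\operatorname{Hom}_{\mathcal F}(T^d,S^{eq^m}_n)$$
takes a basis to a basis. ∎

## Appendix. The basic computation in $\mathcal P$

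Nothing above depends on this appendix. Here $k$ is any field of characteristic $p$, and $\operatorname{Ext}$ means $\operatorname{Ext}^*_{\mathcal P}$.

**Theorem C** ([FFSS, Theorem 4.5]). *Let $0\le j\le r$ and $h=p^{r-j}$. Let $Y$ be $S$ or $\Lambda$, and put $E=\operatorname{Ext}(I^{(r)},Y^{h(j)})$. Then the product induces an isomorphism $Y^d(E)\cong\operatorname{Ext}(\Gamma^{d(r)},Y^{dh(j)})$.*

We follow the parity method of Touzé [T1], which uses Troesch's resolutions [Tr] for all twists. Working one twist at a time (compare [vdK]), we need only the first Troesch complex, and we prove what we need about it. For its exterior version compare [DK].

Ext commutes with field extension [SFB, 2.7], so we may assume that $k$ is algebraically closed. We use two standard consequences of the sum–diagonal adjunction, which identifies $\operatorname{Ext}(F,A\otimes A')$ with Ext between the two-variable functors $F(W\oplus W')$ and $A(W)\otimes A'(W')$.

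* **(a)** $\operatorname{Ext}(F^{(j)},A\otimes A')=0$ if $A$ is homogeneous of degree not divisible by $p^j$. To see this, compare degrees in $W$.
* **(b)** Let $Z$ be $\Gamma$, $\Lambda$ or $S$, precomposed with $V\otimes I^{(j)}$, and let $A_i$ have degree $n_ip^j$. The cup product gives $\bigotimes_i\operatorname{Ext}(Z^{n_i},A_i)\cong\operatorname{Ext}(Z^{\sum n_i},\bigotimes_iA_i)$, and likewise with the arguments exchanged. This follows from $Z(W\oplus W')=Z(W)\otimes Z(W')$ and the Künneth formula.

Let $B$ have basis $x_0,\dots,x_{p-1}$, with $x_i$ of weight $i$. Put $\delta x_i=x_{i+1}$, where $x_p=0$. For a vector space $U$, extend $\delta$ to a derivation, without signs, of $Y(U\otimes B)$. Then $\delta^p=0$. Let $M_w$ be the weight $w$ part of $Y^{pd}(U\otimes B)$, and define the complex
$$C(Y^d,U):\quad M_0\xrightarrow{\delta}M_1\xrightarrow{\delta^{p-1}}M_p\xrightarrow{\delta}M_{p+1}\xrightarrow{\delta^{p-1}}M_{2p}\to\cdots.$$

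**Lemma 4.** *The cohomology of $C(Y^d,U)$ is naturally $Y^d(U^{(1)})$. It lies in degree $0$ if $Y=S$, and in degree $d(p-1)$ if $Y=\Lambda$.*

*Proof.* Work with modules over the Hopf algebra $k[\delta]/(\delta^p)$. A free module tensored with any module is free. Put $z=x_0^p$ if $Y=S$, and $z=x_0\wedge\dots\wedge x_{p-1}$ if $Y=\Lambda$. We first show that $Y(B)=Y(kz)\oplus(\text{free})$, compatibly with weights.

If $p\nmid n$, then $Y^nB$ is a summand of $B\otimes Y^{n-1}B$, hence free. This settles the case $Y=\Lambda$. For $Y=S$ and $d\ge1$, the exact Koszul complex
$$0\to S^{pd-p}B\to\Lambda^{p-1}B\otimes S^{pd-p+1}B\to\dots\to B\otimes S^{pd-1}B\to S^{pd}B\to0$$
has $p-1$ free middle terms. Up to free summands, taking a syzygy replaces a Jordan block of size $a$ by one of size $p-a$. By induction, $S^{pd}B$ has exactly one non-free block, of size $1$. The weight zero summand $kz^d$ accounts for it.

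For $u\in U$, let $z(u)$ be the image of $z$ under $x\mapsto u\otimes x$. The element $z(u+v)-z(u)-z(v)$ comes from a $\delta$-cycle in the free module $\bigoplus_{0<a<p}Y^aB\otimes Y^{p-a}B$. It therefore lies in $\operatorname{im}\delta^{p-1}$. Also $z(cu)=c^pz(u)$, and $z(u)^2=0$ if $Y=\Lambda$. We obtain a natural algebra map
$$Y(U^{(1)})\to\ker\delta/\operatorname{im}\delta^{p-1}.$$

A basis $(u_i)$ of $U$ identifies $Y(U\otimes B)$ with a tensor power of $Y(B)$. So $Y(U\otimes B)$ is the direct sum of a free module and the span of the monomials in the $z(u_i)$, and our map is bijective. The free part contributes no cohomology to $C(Y^d,U)$. The monomials of length $d$ have weight $0$ if $Y=S$ and $dp(p-1)/2$ if $Y=\Lambda$, which gives the stated degrees. ∎

*Proof of Theorem C.* Let $X=\Gamma$ if $Y=S$, and $X=\Lambda$ if $Y=\Lambda$. Fix $j$ and put
$$H^d_r(V)=\operatorname{Ext}\bigl(X^{dp^{r-j}(j)},S^d(V\otimes I^{(r)})\bigr).$$
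By duality, $E=H^1_r(k)$, and the group to be computed is $H^d_r(k)$.

**1. Parity.** We show by induction on $j$ that $\operatorname{Ext}(F^{(j)},J^{(j)})$ lies in even degrees, for every $F$ and every injective $J$. The case $j=0$ is clear.

We may take $J=S^d(V\otimes I)$. By Lemma 4, $J^{(1)}$ has an injective resolution $C^\bullet\cong C(S^d,V\otimes I)$. For odd $i$, the term $C^i$ is a sum of products $\bigotimes_aS^{n_a}(V\otimes I)$ with $\sum an_a\equiv1\pmod p$. Some $n_a$ is then prime to $p$, so $\operatorname{Ext}(F^{(j)},(C^i)^{(j-1)})=0$ by (a). For even $i$, this group lies in even degrees, by induction applied to $F^{(1)}$. The hypercohomology spectral sequence gives the claim.

**2. The case $r=j$.** By parity, $F\mapsto\operatorname{Ext}(F^{(j)},S^d(V\otimes I^{(j)}))$ is exact. By (b), it sends $T^d$ to $(V\otimes E_j)^{\otimes d}$, where $E_j=\operatorname{Ext}(I^{(j)},I^{(j)})$. Since $E_j$ is even, $\Sigma_d$ acts by unsigned permutations.

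Now $\Gamma^d$ is the functor of invariants of $T^d$, and $\Lambda^d$ is the image of the antisymmetrizer. An exact contravariant functor takes invariants to coinvariants and images to images. Hence $H^d_j(V)\cong Y^d(V\otimes E_j)$.

**3. Induction on $r$.** Suppose that $H^n_r(V)\cong Y^n(V\otimes E_r)$ for some vector space $E_r$ and all $n$, naturally in $V$ and ignoring gradings. Resolve $S^d(V^{(1)}\otimes I^{(r+1)})$ by $C(S^d,V\otimes I^{(r)})$. The first page of the hypercohomology spectral sequence for $H^d_{r+1}(V^{(1)})$ is obtained from $H^{pd}_r(V\otimes B)$ using the weight projections and $\delta$.

These operators are determined by functoriality in $B$. They are coefficients of the polynomials in $t\in k$ induced by the maps $x_i\mapsto t^ix_i$ and $1+t\delta$. So the first page is $C(Y^d,V\otimes E_r)$. By Lemma 4, the second page has a single column, and
$$H^d_{r+1}(V^{(1)})\cong Y^d(V^{(1)}\otimes E_r^{(1)}).$$
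As $V\mapsto V^{(1)}$ is an equivalence, this completes the induction. For odd $p$ the column has even index, so all $H^d_r(V)$ lie in even degrees.

**4. The product.** Let $M\subset H^d_r(k^d)$ be the subspace of weight $(1,\dots,1)$ for the diagonal matrices. It equals $\operatorname{Ext}(X^{dh(j)},(I^{(r)})^{\otimes d})$, which is $E^{\otimes d}$ by (b). The product is the map $\mu:M\to H^d_r(k)$ induced by the sum $k^d\to k$.

Permutation matrices give an action of $\Sigma_d$ on $M$. Since $H^d_r(V)\cong Y^d(V\otimes E_r)$ naturally in $V$, the map $\mu$ is onto. If $Y=S$, it is the quotient onto the coinvariants. If $Y=\Lambda$, its kernel is that of $\sum_{\sigma\in\Sigma_d}\sigma$.

Under $M=E^{\otimes d}$, the action permutes the factors, twisted by the sign character when $X=\Lambda$. There are no further signs, because either $p=2$, or $E$ is even and $h$ is odd. Thus $\mu$ has the same kernel as the canonical map $E^{\otimes d}\to Y^d(E)$. ∎
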